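\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\OP}{\mathbb{O}P}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
\textbf{Positive intermediate Ricci curvature on connected sums of two projective spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that $\CP^2\#\CP^2$ and $\CP^2\#\overline{\CP^2}$ admit metrics with $\Ric_2>0$, and that the corresponding sums of quaternionic and octonionic planes admit metrics with $\Ric_3>0$ and $\Ric_4>0$, respectively.
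\end{abstract}

\section{Introduction}

In 1973, Cheeger \cite{Ch} showed that the connected sum of two compact rank one symmetric spaces has a metric of non-negative sectional curvature. Many of these sums are biquotients \cite{To}. Positively curved metrics have recently been found on $S^2\times S^2$ by Brendle and Hung \cite{BH}, and on $S^2\times S^3$ and $S^3\times S^3$ by Guo, Fang, and Lu \cite{GFL1,GFL2}. However, no such metric is known on a sum of two projective spaces.

Intermediate Ricci curvature measures how close one can come. For a unit tangent vector $w$ of an $n$-manifold, let $\lambda_1\leq\dots\leq\lambda_{n-1}$ be the eigenvalues of $R(\cdot,w)w$ on $w^\perp$. A metric has $\Ric_k>0$ if $\lambda_1+\dots+\lambda_k>0$ for every $w$. Thus $k=1$ is positive sectional curvature and $k=n-1$ is positive Ricci curvature. We also allow real $k$: if $j-1<k\leq j$ with $j$ an integer, the requirement is
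$$\lambda_1+\dots+\lambda_{j-1}+(k-j+1)\lambda_j>0.$$
The condition becomes weaker as $k$ grows.

Examples with small $k$ have been given by M\"uter \cite{Mu}, Mouill\'e \cite{Mo}, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro, and Mouill\'e \cite{DGM}, and DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro, and Rodr\'iguez-V\'azquez \cite{DDGR}. For connected sums, the best results we know of are those of Reiser and Wraith \cite{RW}, which build on work of Perelman \cite{Pe}. They glue pieces with round, convex boundary, and allow any number of summands. They obtain $k=4m-3$ for $\HP^m$ and $k=9$ for $\OP^2$, and show that no smaller value is possible for such pieces. For $\CP^m$ their method gives only positive Ricci curvature. In particular, to our knowledge it has been open whether $\CP^2\#\CP^2$ or $\CP^2\#\overline{\CP^2}$ has a metric with $\Ric_2>0$. We prove the following.

\begin{theorem}\label{main}
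Let $M$ be one of the connected sums in Table \ref{table:sums}, formed with either choice of orientations, and let $j$ be the integer listed for it. Then $M$ admits a metric with $\Ric_k>0$ for each real $k>j-1$. In particular, $\CP^2\#\CP^2$ and $\CP^2\#\overline{\CP^2}$ admit $\Ric_2>0$, $\HP^2\#\HP^2$ admits $\Ric_3>0$, and $\OP^2\#\OP^2$ admits $\Ric_4>0$.
\end{theorem}

More precisely, these metrics can be taken arbitrarily $C^\infty$-close to a fixed non-negatively curved metric on $M$.

\begin{table}[ht]
\caption{Connected sums with $\Ric_j>0$. The integers $h$ and $\ell$ are defined in Section \ref{position}.}\label{table:sums}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Manifold & $n$ & $h$ & $\ell$ & $j$ & Value from \cite{RW}\\
\hline
$\CP^2\#\CP^2$ & $4$ & $1$ & $1$ & $2$ & $3$\\
$\HP^2\#\HP^2$ & $8$ & $1$ & $2$ & $3$ & $5$\\
$\OP^2\#\OP^2$ & $16$ & $1$ & $3$ & $4$ & $9$\\
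\hline
$\CP^m\#\CP^m$, $m\geq3$ & $2m$ & $2m-3$ & $1$ & $2m-2$ & $2m-1$\\
$\HP^m\#\HP^m$, $m\geq3$ & $4m$ & $4m-7$ & $1$ & $4m-6$ & $4m-3$\\
\hline
$\CP^{2m}\#\HP^m$, $m\geq2$ & $4m$ & $4m-5$ & $1$ & $4m-4$ & $4m-1$\\
$\CP^8\#\OP^2$ & $16$ & $7$ & $1$ & $8$ & $15$\\
$\HP^4\#\OP^2$ & $16$ & $5$ & $2$ & $7$ & $13$\\
\hline
\end{tabular}
\end{center}
\end{table}

In dimension four, every $k>1$ is allowed, and we can say more.

\begin{theorem}\label{four}
Let $k>1$ and $0<\theta\leq\frac{\pi}{2}$. Each of $\CP^2\#\CP^2$ and $\CP^2\#\overline{\CP^2}$ has a metric such that
\begin{enumerate}
\item $\Ric_k>0$, and
\item $\sec(\sigma_1)+\sec(\sigma_2)>0$ for any two planes at the same point whose largest principal angle is at least $\theta$.
\end{enumerate}
The metric on $\CP^2\#\CP^2$ is invariant under an effective action of $T^2$, and the one on $\CP^2\#\overline{\CP^2}$ is invariant under an effective action of $Sp(1)$.
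\end{theorem}

By contrast, Hsiang and Kleiner \cite{HK} proved that neither manifold has a positively curved metric with even a circle of isometries. Torus actions of maximal rank under $\Ric_2>0$ are studied by Kennard and Mouill\'e \cite{KM}, and Theorem \ref{four} shows that $S^4$ and $\CP^2$ are not the only simply connected examples in dimension four. Since $S^2\times S^2$ has $\Ric_2>0$ \cite{Mu,Mo}, it now follows from \cite{De} that every compact simply connected $4$-dimensional biquotient does. Condition 2 was established for $S^2\times S^2$ by Bettiol \cite{Be1}. He also obtained the weaker property of positive biorthogonal curvature on our two manifolds \cite{Be2}. We do not reach $k=1$, and the end of Section \ref{examples} explains why our method cannot.

The main idea resembles the way DeVito, DeYeso, Ruddy, and Wesner \cite{DDRW} apply Wilking's doubling trick \cite{Wi}. There, a metric is deformed twice, so that a plane of zero curvature has to satisfy two sets of equations. The relative position of the two deformations is then chosen so that these equations have no common solution. We deform along two Hopf fibrations of a sphere, one for each summand, and we choose their relative position through the gluing map. The points where too many solutions survive form a small submanifold. We deal with it using the square of a distance function, a device taken from Bettiol \cite{Be1}. The initial metrics are essentially Cheeger's.

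Section \ref{prelim} collects background on Hopf fibrations and on variations of curvature. Section \ref{planes} constructs the initial metrics and classifies their planes of zero curvature, see Theorem \ref{zero}. Section \ref{position} treats the relative position of two Hopf fibrations. Finally, Section \ref{examples} contains the deformation, see Theorem \ref{deform}, and the proofs of Theorems \ref{main} and \ref{four}.

\section{Preliminaries}\label{prelim}

\subsection{Hopf fibrations}\label{hopf}

Let $N$ be $\CP^m$ or $\HP^m$ with $m\geq2$, or $\OP^2$, and let $n=\dim N$. Removing an open geodesic ball from $N$ leaves a disc bundle $E$ over a projective hyperplane $B$. Its boundary is $S^{n-1}$, and the projection restricts to the Hopf fibration $S^{n-1}\to B$. The fibers are great spheres of dimension $v=1$, $3$, or $7$.

We write $\cV$ and $\cH$ for the vertical and horizontal distributions on the unit sphere. For $\rho>0$, let $\gamma_\rho$ be the metric obtained from the round one by multiplying lengths in $\cV$ by $\rho$. We use two standard facts.

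\begin{proposition}[see \cite{VZ}]\label{canonical}
The metric $\gamma_\rho$ has positive sectional curvature for $0<\rho\leq1$.
\end{proposition}

For the second fact, write $B=G/K$, $S^{n-1}=G/H$, and $E=G\times_K D^{v+1}$, where $(G,K,H)$ is
$$(U(m),\,U(m-1)\times U(1),\,U(m-1)),\qquad (Sp(m),\,Sp(m-1)\times Sp(1),\,Sp(m-1)),$$
or $(Spin(9),Spin(8),Spin(7))$. Give $G$ the bi-invariant metric coming from the trace form, scaled so that the normal homogeneous metric on $G/H$ is $\gamma_a$ for some $a>0$. This metric on $G/H$ is positively curved \cite{Ber}. Since commuting vectors span a plane of zero curvature in a normal homogeneous space, we have the following.

\begin{proposition}\label{commute}
Commuting vectors in $\mathfrak h^\perp\subseteq\mathfrak g$ are linearly dependent.
\end{proposition}

Now take two such spaces $N_1$ and $N_2$ of the same dimension $n$. Gluing $E_2$ to $E_1$ by $\varphi\in O(n)$ gives a manifold $M_\varphi$. The two components of $O(n)$ give the two connected sums $N_1\#N_2$ and $N_1\#\overline{N_2}$. We use $\varphi$ to move the second fibration onto the boundary of $E_1$, so that $\cV_1,\cH_1$ and $\cV_2,\cH_2$ are distributions on the same round sphere.

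\subsection{Variations of curvature}\label{variations}

Our convention is that $R(X,Y,Y,X)$ is the sectional curvature when $X$ and $Y$ are orthonormal. We need three well known formulas.

First, for a metric $dr^2+g_r$ and a vector $X$ tangent to a level set of $r$,
\begin{equation}\label{radial}
R(X,\partial_r,\partial_r,X)=-\tfrac12 g_r''(X,X)+\tfrac14\,|g_r'(X,\cdot)|^2_{g_r}.
\end{equation}
Second, consider a metric $F^2dr^2+\gamma$, where $F$ is a positive function and $\gamma$ is independent of $r$. If $X$ is a unit vector tangent to a level set, then
\begin{equation}\label{lapse}
\sec(\spann\{\partial_r,X\})=-F^{-1}\Hess^{\gamma}F(X,X).
\end{equation}
Third, if $\sigma$ is a plane of zero curvature for a metric $g$, then
\begin{equation}\label{conformal}
\frac{d}{ds}\Big|_{s=0}\sec_{e^{2s\psi}g}(\sigma)=-\operatorname{tr}_\sigma\Hess\psi .
\end{equation}

For a symmetric $2$-tensor $q$, we write $\delta_q(\sigma)$ for the derivative of $\sec_{g+sq}(\sigma)$ at $s=0$. It is linear in $q$, and it can be computed from any path of metrics through $g$ with initial velocity $q$. The following elementary lemma underlies the first order deformations in \cite{St,Be1}.

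\begin{lemma}\label{first}
Let $\cT$ be compact, and let $f(s,\tau)$ and $\partial_sf(s,\tau)$ be continuous for $\tau\in\cT$ and $s$ near $0$. Suppose $f(0,\tau)\geq0$ for all $\tau$, and $\partial_sf(0,\tau)>0$ whenever $f(0,\tau)=0$. Then $f(s,\cdot)>0$ for all sufficiently small $s>0$.
\end{lemma}

\begin{proof}
There is an open neighborhood of the zero set of $f(0,\cdot)$ on which $\partial_sf>0$ for all small $s$. There $f(s,\tau)>f(0,\tau)\geq0$. On the compact complement, $f(0,\cdot)$ has a positive lower bound.
\end{proof}

\section{Classification of the planes of zero curvature}\label{planes}

In this section we construct Cheeger's metrics in a form for which the zero curvature planes can be listed.

\begin{theorem}\label{zero}
For each $\varphi\in O(n)$, there is a non-negatively curved metric $g$ on $M_\varphi$, and there are numbers $0<r_1<r_2<L$, with the following properties. The complement of $B_1\cup B_2$ is $(0,L)\times S^{n-1}$ with metric $dr^2+g_r$. Here $r$ is the distance to $B_1$, $L-r$ is the distance to $B_2$, and $g_r$ is the unit round metric for $r_1\leq r\leq r_2$. Every plane of zero curvature is of one of two types.
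\begin{enumerate}
\item It is spanned by $\partial_r$ and a vector $X$ tangent to $S^{n-1}$ with $g_r'(X,\cdot)=0$. Moreover, $X\in\cH_1$ if $r<r_1$, and $X\in\cH_2$ if $r>r_2$.
\item It lies at a point of $B_i$, and is spanned by a tangent vector and a normal vector of $B_i$.
\end{enumerate}
\end{theorem}

We work on one disc bundle $E$, using metrics of the form $dr^2+\gamma_{\rho(r)}$. We begin near the zero section. Give $\mathbb R^{v+1}$ the metric $dr^2+f(r)^2ds_v^2$ with $f(r)=\frac12\tanh 2r$, which is smooth and positively curved. The submersion metric on $G\times_K\mathbb R^{v+1}$ is then $dr^2+\gamma_{\rho_0(r)}$, where
$$\rho_0=\big(f^{-2}+a^{-2}\big)^{-1/2}.$$

\begin{lemma}\label{cap}
This metric is non-negatively curved. Away from $B$, a plane of zero curvature is spanned by $\partial_r$ and a vector in $\cH$. Along $B$, it is spanned by a tangent vector and a normal vector of $B$.
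\end{lemma}

\begin{proof}
By O'Neill's formula \cite{On}, the curvature is non-negative, and a plane of zero curvature lifts to a horizontal plane of zero curvature in $G\times\mathbb R^{v+1}$. By homogeneity we may work at a point $(e,z)$ with $z$ fixed by $H$.

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ orthogonally. A horizontal vector has the form $(X+U,Z)$, where $X\in\mathfrak p$ and $Z$ are arbitrary and $U\in\mathfrak k$ is a linear function of $Z$. Moreover, $U\perp\mathfrak h$, and $U=0$ exactly when $Z$ is orthogonal to the orbit $K\cdot z$.

On a plane of zero curvature, the components in $\mathfrak g$ commute, so they are dependent by Proposition \ref{commute}. The components $Z$ are also dependent, because $\mathbb R^{v+1}$ is positively curved. Hence the plane has a basis $(X,0)$, $(0,Z)$ with $X\in\mathfrak p$ and $Z\perp K\cdot z$. For $z\neq0$, the last condition says that $Z$ is radial.
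\end{proof}

The function $\rho_0$ increases to a limit $\rho_\infty<\frac12$. To reach the round metric $\gamma_1$, we let $\rho$ continue to grow slowly.

\begin{lemma}\label{neck}
Given $0<\rho_*<1$, there are $\varepsilon,C>0$ with the following property. Suppose that, at some value of $r$,
$$\rho_*\leq\rho\leq1,\qquad 0\leq\rho'\leq\varepsilon,\qquad \rho''+C\rho'^2\leq0.$$
Then $dr^2+\gamma_{\rho(r)}$ is non-negatively curved there, and each plane of zero curvature is spanned by $\partial_r$ and a vector $X$ tangent to $S^{n-1}$. If $\rho''+C\rho'^2<0$, then $X\in\cH$.
\end{lemma}

\begin{proof}
By Proposition \ref{canonical}, the metrics $\gamma_\rho$ with $\rho_*\leq\rho\leq1$ have curvature at least some $\kappa>0$. Any plane has a basis $X$, $\alpha\partial_r+Y$, where $X$ and $Y$ are tangent to $S^{n-1}$, $|X|=1$, and $Y\perp X$.

Let $P(X,Y)=\gamma_\rho(X^{\cV},Y^{\cV})$. The second fundamental form of a level set is $(\rho'/\rho)P$. The Gauss equation and \eqref{radial} give
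$$R(X,Y,Y,X)\geq\big(\kappa-(\rho'/\rho)^2\big)|Y|^2,\qquad R(X,\partial_r,\partial_r,X)=-\frac{\rho''}{\rho}\,|X^{\cV}|^2 .$$
By the Codazzi equation,
$$R(X,Y,\partial_r,X)=\pm\frac{\rho'}{\rho}\big((\nabla_XP)(Y,X)-(\nabla_YP)(X,X)\big),$$
where $\nabla$ is the connection of $\gamma_\rho$.

If $X$ is a horizontal field, then $P(\cdot,X)=0$ and $\nabla_XX$ is horizontal. So the expression in parentheses vanishes for $X\in\cH$. It is quadratic in $X$ and linear in $Y$. Hence, for unit $X$, its absolute value is at most $C_1|X^{\cV}||Y|$, with $C_1>0$ uniform for $\rho_*\leq\rho\leq1$.

Choose $\varepsilon$ with $(\varepsilon/\rho_*)^2\leq\kappa/2$, and set $C=4C_1^2/(\kappa\rho_*)$. Then
$$2C_1\frac{\rho'}{\rho}\,|\alpha||X^{\cV}||Y|\leq\frac{\kappa}{4}|Y|^2+C\,\frac{\rho'^2}{\rho}\,\alpha^2|X^{\cV}|^2 .$$
Therefore
$$R(X,\alpha\partial_r+Y,\alpha\partial_r+Y,X)\geq\frac{\kappa}{4}|Y|^2-\frac{\rho''+C\rho'^2}{\rho}\,\alpha^2|X^{\cV}|^2,$$
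and all of the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Apply Lemma \ref{neck} with $\rho_*=\rho_\infty/2$. As a function of $f$, the quantity $\rho_0$ is increasing and concave. Since $f''=-4\tanh(2r)f'$, this gives $\rho_0''\leq-4\tanh(2r)\rho_0'$. Also $\rho_0'>0$ and $\rho_0'\to0$ as $r\to\infty$. So at some large $r_0$ we have $\rho_0>\rho_*$, $\rho_0'<\varepsilon$, and $\rho_0''+C\rho_0'^2<0$.

For any function $\rho$, the function $w=e^{C\rho}$ satisfies $w''=Cw(\rho''+C\rho'^2)$. Thus $e^{C\rho_0}$ has positive first derivative and negative second derivative at $r_0$, and its value there is less than $e^C$. Extend it from $[0,r_0]$ to a smooth function $w$ such that, for some $r_1>r_0$,
$$w'>0\ \text{ and }\ w''<0\ \text{ on }[r_0,r_1),\qquad w=e^C\ \text{ on }[r_1,\infty).$$
Set $\rho=C^{-1}\log w$. On $[r_0,\infty)$, the derivative $\rho'=w'/(Cw)$ is non-increasing, so Lemma \ref{neck} applies there. On $[0,r_0]$, Lemma \ref{cap} applies.

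Truncating at $r_1+1$ gives a metric on $E$ which, near the boundary, is the product of an interval with the unit sphere. Do this for both $E_1$ and $E_2$, and glue by the isometry $\varphi$. Finally, $g_r'(X,\cdot)=0$ holds for horizontal $X$ on the two ends, and for every $X$ on the middle cylinder.
\end{proof}

\section{The relative position of two Hopf fibrations}\label{position}

Let $v_1$ and $v_2$ be the dimensions of the fibers, and set $h=n-1-v_1-v_2$. At every point of $S^{n-1}$,
\begin{equation}\label{dimension}
\dim(\cH_1\cap\cH_2)=h+\dim(\cV_1\cap\cV_2).
\end{equation}
Let $\ell$ be the least positive integer with
\begin{equation}\label{ell}
(\ell+1)(h+\ell)\geq n,
\end{equation}
and let $j=h+\ell$. These are the numbers listed in Table \ref{table:sums}. For example, for $\OP^2\#\OP^2$ we have $h=15-7-7=1$, and $(\ell+1)^2\geq16$ first holds at $\ell=3$.

We are interested in the set
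$$J=\{x\in S^{n-1}:\dim(\cH_1\cap\cH_2)_x\geq j\}.$$

\begin{proposition}\label{generic}
For almost every $\varphi\in O(n)$, the set $J$ is either empty or a compact embedded submanifold of dimension less than $j$.
\end{proposition}

\begin{proof}
We use general position of translates in a homogeneous space, as in \cite{Kl}. For $p\geq1$, let $\mathcal F_p$ be the manifold of pairs $(x,A)$, where $x\in S^{n-1}$ and $A\subseteq x^\perp$ is a $p$-dimensional subspace. It has dimension $n-1+p(n-1-p)$.

Let $S_i^p$ consist of the pairs with $A\subseteq(\cV_i)_x$. This set is empty if $p>v_i$. Otherwise it is a compact submanifold of codimension $p(n-1-v_i)$.

Changing $\varphi$ moves $S_2^p$ by the action of $O(n)$, which is transitive on $\mathcal F_p$. By the parametric transversality theorem, for almost every $\varphi$ the submanifolds $S_1^p$ and $S_2^p$ are transverse for all $p$. Their intersection $I_p$ is then empty or a compact manifold of dimension
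$$n-1-p(h+p).$$
By \eqref{ell}, this number is less than $j$ for $p=\ell$, and it is negative for $p=\ell+1$. In particular $I_{\ell+1}$ is empty, so $\dim(\cV_1\cap\cV_2)\leq\ell$ everywhere. By \eqref{dimension}, the projection $(x,A)\mapsto x$ therefore maps $I_\ell$ bijectively onto $J$.

It remains to see that this projection is an immersion. A tangent vector to $I_\ell$ at $(x,A)$ which projects to zero is a linear map $A\to x^\perp/A$ with image in both $\cV_1/A$ and $\cV_2/A$. Since $A=\cV_1\cap\cV_2$, the map is zero.
\end{proof}

\section{New examples with positive intermediate Ricci curvature}\label{examples}

\subsection{The deformation}

Both of our main theorems follow from the next statement.

\begin{theorem}\label{deform}
Suppose $J$ is empty or a compact embedded submanifold of dimension less than $j$. Let $t_1,\dots,t_j>0$. Let $\cT$ be a compact set of $j$-tuples $(\sigma_1,\dots,\sigma_j)$ of planes, where the planes in each tuple are tangent to $M_\varphi$ at a common point and together span a space of dimension at least $j+1$. Then there is a smooth symmetric $2$-tensor $q$ such that
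$$\sum_{i=1}^j t_i\sec_{g+sq}(\sigma_i)>0$$
for every tuple in $\cT$ and all sufficiently small $s>0$.
\end{theorem}

We first choose four functions on $[0,L]$.

Let $\chi\geq0$ be smooth, with support in $(r_1,r_2)$ and $\int_0^L\chi=L$. Define $\psi$ by
$$\psi''=\chi-1,\qquad \psi(0)=\psi'(0)=0.$$
Then $\psi'(L)=0$. Near $B_i$, the function $\psi(r)$ differs by a constant from $-\frac12\operatorname{dist}(\cdot,B_i)^2$. So it is a smooth function on $M_\varphi$.

Next, let $\beta_1$ and $\beta_2$ be smooth functions with compact support in $(0,L)$ such that
$$\beta_1''\geq0\ \text{ on }[r_1,L],\qquad \beta_2''\geq0\ \text{ on }[0,r_2],\qquad \beta_1'',\ \beta_2''\geq1\ \text{ on }\operatorname{supp}\chi .$$
These exist because no condition is imposed on $\beta_1$ in $(0,r_1)$, or on $\beta_2$ in $(r_2,L)$, so we may cut them off there.

Let $P_i$ be the symmetric tensor on $S^{n-1}$ for which $P_i(X,X)$ is the squared round length of the $\cV_i$ component of $X$. For a smooth function $u$ on $S^{n-1}$ and a constant $\Lambda>0$, we set
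\begin{equation}\label{q}
q=2\psi\,g+2\chi u\,dr^2-2\Lambda(\beta_1P_1+\beta_2P_2).
\end{equation}
The last two terms vanish near $B_1\cup B_2$, so $q$ is smooth.

\begin{lemma}\label{variation}
Let $\sigma$ be a plane of zero curvature for $g$. If $\sigma$ lies at a point of $B_1\cup B_2$, then $\delta_q(\sigma)=1$. If $\sigma=\spann\{\partial_r,X\}$, with $X$ a unit vector as in Theorem \ref{zero}, then
\begin{equation}\label{delta}
\delta_q(\sigma)=1-\chi\big(1+\Hess u(X,X)\big)+\Lambda\big(\beta_1''P_1(X,X)+\beta_2''P_2(X,X)\big),
\end{equation}
where the Hessian is that of the round sphere. In particular, $\delta_q(\sigma)\geq1$ whenever $r\notin\operatorname{supp}\chi$.
\end{lemma}

\begin{proof}
Along $B_i$, only the first term of \eqref{q} contributes, and $\Hess\psi$ is minus the orthogonal projection onto the normal space. The first claim now follows from \eqref{conformal} and part 2 of Theorem \ref{zero}.

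Now let $\sigma=\spann\{\partial_r,X\}$. We treat the three terms of \eqref{q} in turn.

For the first, $\Hess\psi(X,X)=\frac12\psi'g_r'(X,X)=0$. By \eqref{conformal}, this term contributes $-\psi''=1-\chi$.

The second is supported where $g_r$ is round, and it is the initial velocity of the path $(1+s\chi u)^2dr^2+g_r$. By \eqref{lapse}, it contributes $-\chi\Hess u(X,X)$.

For the third, apply \eqref{radial} to $g_r-2s\Lambda(\beta_1P_1+\beta_2P_2)$. Since $g_r'(X,\cdot)=0$, the last term of \eqref{radial} is $O(s^2)$. Since $\sigma$ has zero curvature, the change in the length of $X$ has no effect to first order. This gives the remaining term of \eqref{delta}.

Finally, $\beta_1''$ can be negative only where $r<r_1$. There $X\in\cH_1$, so $P_1(X,X)=0$. Similarly, $P_2(X,X)=0$ wherever $\beta_2''$ is negative. So the last term of \eqref{delta} is always non-negative.
\end{proof}

We can now prove Theorem \ref{deform}.

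\begin{proof}
We may assume $\sum t_i=1$. By Lemma \ref{first}, it suffices to choose $u$ and $\Lambda$ so that $\sum t_i\delta_q(\sigma_i)>0$ for every tuple in $\cT$ all of whose planes have zero curvature. By Lemma \ref{variation}, this is automatic at points with $r\notin\operatorname{supp}\chi$.

Let $\cT_0$ be the compact set of the remaining zero curvature tuples. Consider $\tau\in\cT_0$, lying at the point $(r,x)$. Then $\sigma_i=\spann\{\partial_r,X_i\}$ for unit vectors $X_i\in T_xS^{n-1}$, unique up to sign. The $X_i$ are linearly independent, because the planes span a space of dimension at least $j+1$. Define continuous functions on $\cT_0$ by
$$p(\tau)=\sum_i t_i\,(P_1+P_2)(X_i,X_i),\qquad e(\tau)=\sum_i t_i\Hess u(X_i,X_i).$$
Then $p\geq0$, and \eqref{delta} gives
\begin{equation}\label{estimate}
\sum_i t_i\,\delta_q(\sigma_i)\geq 1-\chi(r)\big(1+e(\tau)\big)+\Lambda\,p(\tau).
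\end{equation}

If $p(\tau)=0$, then every $X_i$ lies in $\cH_1\cap\cH_2$, so $x\in J$. If $J$ is empty, this does not happen, and we take $u=0$. Otherwise, let $u$ be a smooth function equal to $-c\operatorname{dist}(\cdot,J)^2$ near $J$, where $c>0$. At points of $J$ we have $\Hess u(X,X)=-2c|X^\perp|^2$, where $X^\perp$ is the component normal to $J$.

Since $\dim J<j$, the independent vectors $X_1,\dots,X_j$ cannot all be tangent to $J$. Hence $e<0$ on the compact set $\{p=0\}$. Taking $c$ large, we may assume $e\leq-1$ there.

With this choice of $u$, the function $1-\chi(1+e)$ is positive on an open neighborhood of $\{p=0\}$ in $\cT_0$. On the complement of this neighborhood it is bounded, while $p$ has a positive lower bound. So the right side of \eqref{estimate} is positive on all of $\cT_0$ once $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to consider $j-1<k\leq j$. Choose $\varphi$ as in Proposition \ref{generic}, in whichever component of $O(n)$ gives the desired orientations. Set $t_1=\dots=t_{j-1}=1$ and $t_j=k-j+1$.

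Let $\cT$ consist of the tuples $\sigma_i=\spann\{w,e_i\}$, where the Gram matrix of $w,e_1,\dots,e_j$ with respect to $g$ has all its eigenvalues in $[\frac12,2]$. This set is compact, and each tuple spans a space of dimension $j+1$. Let $q$ be given by Theorem \ref{deform}.

For small $s$, every $(g+sq)$-orthonormal family $w,e_1,\dots,e_j$ determines a tuple in $\cT$. Taking the $e_i$ to be eigenvectors of $R(\cdot,w)w$ for $\lambda_1,\dots,\lambda_j$ shows that $g+sq$ has $\Ric_k>0$.
\end{proof}

\subsection{The four-dimensional examples}

Here $j=2$, and we can choose $\varphi$ explicitly. We identify $S^3$ with the unit quaternions $Sp(1)$, and write $\mathbf i,\mathbf j$ for the usual imaginary units. The first Hopf fibration has $\cV_1$ spanned by $x\mathbf i$ at the point $x$.

\begin{proof}[Proof of Theorem \ref{four}]
First, let $\cV_2$ be spanned by $x\mathbf j$. This fibration is the image of the first under a right translation, which preserves orientation. So $M_\varphi$ is diffeomorphic to the double $\CP^2\#\overline{\CP^2}$. Since $x\mathbf i\perp x\mathbf j$, the set $J$ is empty. Left multiplication by $Sp(1)$ commutes with both circle actions, so it extends to an effective action on $M_\varphi$.

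Next, let $\cV_2$ be spanned by $\mathbf i x$. This fibration is the image of the first under quaternionic conjugation, which reverses orientation. So $M_\varphi$ is $\CP^2\#\CP^2$. We have $\mathbf i x=\pm x\mathbf i$ exactly when $x\in\mathbb C$ or $x\in\mathbb C\mathbf j$, so $J$ is the union of two disjoint circles. The maps $x\mapsto z_1xz_2$, with $z_1,z_2$ unit complex numbers, commute with both circle actions. They give an effective action of a $2$-torus on $M_\varphi$.

In both cases the group preserves $g$, $r$, $P_1$, $P_2$, and $J$. If $u$ is chosen to be a function of the distance to $J$, then the group preserves $q$ as well.

We may assume $k\leq2$. Apply Theorem \ref{deform} with weights $t_1=1$ and $t_2=k-1$, taking $\cT$ to be the set of all pairs of planes whose largest principal angle with respect to $g$ is at least $\theta/2$. Two distinct planes span a space of dimension at least $3$, so the hypothesis holds. For small $s>0$, the set $\cT$ contains every pair whose largest principal angle with respect to $g+sq$ is at least $\theta$.

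This includes the pairs $\spann\{w,e_1\}$, $\spann\{w,e_2\}$ with $w,e_1,e_2$ orthonormal, which proves part 1. For part 2, add the inequalities for $(\sigma_1,\sigma_2)$ and $(\sigma_2,\sigma_1)$.
\end{proof}

Finally, we explain why no first order variation of $g$ can make every plane of zero curvature positive. By \eqref{dimension}, there is a non-zero vector in $\cH_1\cap\cH_2$. The great circle tangent to it is horizontal for both fibrations. Its product with $(0,L)$ closes up along $B_1$ and $B_2$, where antipodal points are identified, to a totally geodesic flat Klein bottle. By the Gauss equation and the Gauss--Bonnet theorem, $\delta_q$ has integral zero over this surface for every $q$. Whether $\CP^2\#\CP^2$ or $\CP^2\#\overline{\CP^2}$ admits positive sectional curvature remains open.

\begin{thebibliography}{99}

\bibitem{Ber}
M.~Berger.
\newblock Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive.
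\newblock {\em Ann. Scuola Norm. Sup. Pisa}, 15:179--246, 1961.

\bibitem{Be1}
R.~Bettiol.
\newblock Positive biorthogonal curvature on $S^2\times S^2$.
\newblock {\em Proc. Amer. Math. Soc.}, 142:4341--4353, 2014.

\bibitem{Be2}
R.~Bettiol.
\newblock Four-dimensional manifolds with positive biorthogonal curvature.
\newblock {\em Asian J. Math.}, 21, 2017.

\bibitem{BH}
S.~Brendle and P.-K.~Hung.
\newblock A metric on $S^2\times S^2$ with positive sectional curvature.
\newblock arXiv:2608.19068, 2026.

\bibitem{Ch}
J.~Cheeger.
\newblock Some examples of manifolds of nonnegative curvature.
\newblock {\em J. Differential Geom.}, 8:623--628, 1973.

\bibitem{De}
J.~DeVito.
\newblock The classification of compact simply connected biquotients in dimensions 4 and 5.
\newblock {\em Differential Geom. Appl.}, 34:128--138, 2014.

\bibitem{DDRW}
J.~DeVito, R.~DeYeso III, M.~Ruddy, and P.~Wesner.
\newblock The classification and curvature of biquotients of the form $Sp(3)/\!\!/Sp(1)^2$.
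\newblock {\em Ann. Global Anal. Geom.}, 46, 2014.

\bibitem{DDGR}
J.~DeVito, M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro, and A.~Rodr\'iguez-V\'azquez.
\newblock Positive $\Ric_2$ curvature on products of spheres and their quotients via intermediate fatness.
\newblock Preprint, 2024.

\bibitem{DGM}
M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro, and L.~Mouill\'e.
\newblock Infinite families of manifolds of positive $k$th-intermediate Ricci curvature with $k$ small.
\newblock {\em Math. Ann.}, 386, 2023.

\bibitem{GFL1}
S.~Guo, E.~X.~Fang, and J.~Lu.
\newblock A metric with positive sectional curvature on $S^2\times S^3$.
\newblock arXiv:2608.22133, 2026.

\bibitem{GFL2}
S.~Guo, E.~X.~Fang, and J.~Lu.
\newblock A metric with positive sectional curvature on $S^3\times S^3$.
\newblock arXiv:2609.11980, 2026.

\bibitem{HK}
W.-Y.~Hsiang and B.~Kleiner.
\newblock On the topology of positively curved 4-manifolds with symmetry.
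\newblock {\em J. Differential Geom.}, 29:615--621, 1989.

\bibitem{KM}
L.~Kennard and L.~Mouill\'e.
\newblock Positive intermediate Ricci curvature with maximal symmetry rank.
\newblock {\em J. Geom. Anal.}, 34, 2024.

\bibitem{Kl}
S.~Kleiman.
\newblock The transversality of a general translate.
\newblock {\em Compositio Math.}, 28:287--297, 1974.

\bibitem{Mo}
L.~Mouill\'e.
\newblock Positive intermediate Ricci curvature on products of homogeneous spaces.
\newblock arXiv:1911.03491, 2019.

\bibitem{Mu}
M.~M\"uter.
\newblock {\em Kr\"ummungserh\"ohende Deformationen mittels Gruppenaktionen}.
\newblock Thesis, Universit\"at M\"unster, 1987.

\bibitem{On}
B.~O'Neill.
\newblock The fundamental equations of a submersion.
\newblock {\em Michigan Math. J.}, 13:459--469, 1966.

\bibitem{Pe}
G.~Perelman.
\newblock Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers.
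\newblock In {\em Comparison Geometry}, MSRI Publ. 30, pages 157--163, 1997.

\bibitem{RW}
P.~Reiser and D.~Wraith.
\newblock Positive intermediate Ricci curvature on connected sums.
\newblock Preprint, 2023.

\bibitem{St}
M.~Strake.
\newblock Curvature increasing metric variations.
\newblock {\em Math. Ann.}, 276:633--641, 1987.

\bibitem{To}
B.~Totaro.
\newblock Cheeger manifolds and the classification of biquotients.
\newblock {\em J. Differential Geom.}, 61:397--451, 2002.

\bibitem{VZ}
L.~Verdiani and W.~Ziller.
\newblock Positively curved homogeneous metrics on spheres.
\newblock {\em Math. Z.}, 261:473--488, 2009.

\bibitem{Wi}
B.~Wilking.
\newblock Manifolds with positive sectional curvature almost everywhere.
\newblock {\em Invent. Math.}, 148:117--141, 2002.

\end{thebibliography}

\end{document}
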